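\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{{\bf 1}\left(#1\right)}

\title{\bf The Exact Order of Convergence to Steady State for Queues with Hawkes Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how fast a single-server queue with Hawkes arrivals approaches its steady state. For every stable system started empty, the total variation distance between the workload at time $t$ and the stationary workload is of order $\PP(D+\hat X>t)$. Here $D$ is a geometric sum of birth times, and $\hat X$ is the stationary age of the busy period in the $M/GI/1$ queue that receives each cluster as one batch. No tail condition is placed on the excitation function or on the service times. For the full state, which includes the busy period and the Hawkes memory, Chen and Hong proved an exponential upper bound when both tails are light. We find the exact order from every initial state when at least one tail is light, and when both are power laws. In particular, we identify the optimal exponent and show that exponential ergodicity holds if and only if both tails are light.
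\end{abstract}

\noindent{\it Keywords:} Hawkes processes; rate of convergence; total variation; ballot theorem; heavy tails

\section{Introduction}\label{sec:intro}
Steady-state measures describe a service system only after it has forgotten its initial condition. A single-server queue with self-exciting arrivals has two reasons to forget slowly. Congestion persists until the server becomes idle, and past arrivals keep triggering new ones even after that. The Hawkes process is the standard model for such arrivals, and in seismology and finance its excitation function is often a power law.

Chen and Hong \cite{CH} proved that the Hawkes$/GI/1$ queue converges exponentially fast in total variation if both the birth times and the service times have exponential moments. Their exponent is explicit but not optimal, and they give no lower bound. They name long-tailed excitation and heavy-tailed service as a direction for further work.

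In this paper we give matching upper and lower bounds. Assuming stability alone, we show that the workload of the system started empty satisfies
\[
d_{TV}\big(W(t),\tilde W\big)\asymp \PP(D+\hat X>t).
\]
The independent variables $D$ and $\hat X$ correspond to the two sources of memory. The first is the delay between a typical customer and the start of its cluster. The second is the age of the busy period in a classical $M/GI/1$ queue. Under the assumptions of \cite{CH}, and under much weaker ones, the full state obeys the same formula with $D$ replaced by its equilibrium version. The true exponent is at least $24$ times the one obtained in \cite{CH}.

The proof has three ingredients. First, we wrap the clusters around a circle and apply the ballot theorem, which gives a lower bound in terms of the $M/GI/1$ queue. Second, we derive a Pollaczek--Khinchine formula for Hawkes input. It is an identity in steady state and an inequality at finite times, and it reduces the upper bound to estimates on idle times. Third, we compare the idle times of the two queues. The comparison costs a shift in time, which is unbounded when the mean birth time is infinite. A convexity argument shows that $D$ absorbs this shift.

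\paragraph{Organization of the paper.} Section \ref{sec:lit} discusses earlier work and Section \ref{sec:prelim} sets up the model. The results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:pf1} and \ref{sec:pf2}. Section \ref{sec:concl} describes what remains open. The auxiliary results are proved in the Appendix.

\section{Related Literature}\label{sec:lit}
Three lines of work are relevant.

\paragraph{Queues with Hawkes arrivals.} Infinite-server systems are treated in \cite{DP,Koops}, and single-server systems with state-dependent excitation in \cite{LP}. Ruin probabilities, which correspond to tails of the stationary workload, are studied in \cite{ST,Zhu}. The closest work is \cite{CH}. We take from it the state description and the semi-synchronous coupling. The idea of collapsing each cluster to its first or last arrival is taken from \cite{Chen,CH}.

\paragraph{Memory of Hawkes processes.} Br\'emaud, Nappo and Torrisi \cite{BNT} bound the rate at which the arrival process reaches equilibrium. Results of M{\o}ller and Rasmussen \cite{MR} bound the tail of the cluster length with the exponent that we call $\alpha$, and Graham \cite{Graham} uses this to estimate regeneration times. Leblanc \cite{Leblanc} gives exponential and polynomial upper bounds for cluster tails. Our Lemma \ref{lem:cluster} is a two-sided estimate for an arbitrary excitation function.

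\paragraph{Relaxation of the $M/GI/1$ queue.} For Poisson arrivals, Lund, Meyn and Tweedie \cite{LMT} obtain the best exponential rate, and Asmussen and Teugels \cite{AT} treat heavy tails. Busy-period asymptotics are known under regularity conditions on the service times \cite{DMT,DS}. Lemma \ref{lem:batch} provides the estimates that we need without such conditions.

\section{Preliminaries and Main Model}\label{sec:prelim}

\subsection{Hawkes Process}
Let $\lambda_0>0$ and $0<m<1$, and let $f$ be the density of a positive random variable $b$, the \emph{birth time}. The Hawkes process has conditional intensity $\lambda_0+m\sum_{t_i<t}f(t-t_i)$. We use its cluster representation \cite{HO}. Immigrants arrive as a Poisson process of rate $\lambda_0$. Every customer has a Poisson$(m)$ number of children, who arrive after independent copies of $b$. An immigrant and its descendants form a \emph{cluster}, which is \emph{born} at its first arrival and \emph{departs} at its last. Using the clusters born on all of $\mathbb R$ gives the stationary process, of rate $\lambda=\lambda_0/(1-m)$. Job sizes are independent copies of a positive random variable $V$, independent of everything else.

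For a customer $j$ of a generic cluster $C$, let $d_j$ be its delay after the immigrant and $V_j$ its job size. Put
\[
S=\sum_{j\in C}V_j,\qquad L=\max_{j\in C}d_j,\qquad K_j=\#\{i\in C:d_i\ge d_j\}.
\]
The cluster size has the Borel law $\PP(|C|=n)=e^{-mn}(mn)^{n-1}/n!$. With $z_c=e^{m-1}/m>1$, it follows that
\begin{equation}\label{eq:borel}
\EE z_c^{|C|}=1/m,\qquad \EE\big[|C|z_c^{|C|}\big]=\infty .
\end{equation}

\subsection{The Hawkes$/GI/1$ Model and Assumptions}
The server works at unit rate. A service rate $\mu$ is covered by replacing $V$ with $V/\mu$. Our only standing assumption is the following.

\begin{assumption}[Stability Condition]\label{as:stable}
$\rho=\lambda\EE V<1$.
\end{assumption}

As in \cite{CH}, the state is $Z(t)=(W(t),X(t),N_0(t))$. Here $W(t)$ is the right-continuous workload and $X(t)$ is the time since the server was last idle. The \emph{Hawkes memory} $N_0(t)$ lists the clusters that were born before $t$ and have not departed, with all times measured from $t$.

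An initial state $\zeta$ is a deterministic value of $Z(0)$ whose memory contains finitely many customers. The empty state is denoted by $\emptyset$. The stationary version is $\tilde Z=(\tilde W,\tilde X,\tilde N_0)$, where $\tilde W(t)$ is the supremum over $s\ge0$ of the work arriving in $[t-s,t]$ minus $s$. All systems share the clusters born after time $0$; this is the \emph{semi-synchronous coupling}. We call these clusters \emph{new}, and the earlier clusters of the stationary system \emph{old}. For the system started from $\zeta$, define
\[
\Delta^W_\zeta(t)=d_{TV}\big(W(t),\tilde W(0)\big),\qquad \Delta_\zeta(t)=d_{TV}\big(Z(t),\tilde Z(0)\big),
\]
where $d_{TV}$ is the largest difference between the probabilities that the two laws assign to a set.

\subsection{Notation and Standard Tools}
The constants implicit in $\lesssim$ and $\asymp$ may depend on the model, on $\zeta$ and on fixed parameters such as $z$. They never depend on time variables or on the index $k$. We write $\psi_Y(\theta)=\EE e^{\theta Y}$, and call $Y\ge0$ \emph{light-tailed} if this is finite for some $\theta>0$. The equilibrium version $Y_e$ has density $\PP(Y>x)/\EE Y$.

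We write $Y\preceq Y'$ if $\PP(Y>x)\lesssim\PP(Y'>x)$ for $x\ge0$. Then $\EE\phi(Y)\lesssim \EE\phi(Y')$, uniformly over nondecreasing $\phi\ge0$, so $\preceq$ is preserved by independent sums. Generic random variables are independent of each other and of any process in the same expression.

A \emph{geometric sum with ratio $p$} is a sum of i.i.d.\ positive terms whose number is independent of them and equals $k\ge0$ with probability $(1-p)p^k$. Let $\Sigma_k$, $H_k$ and $\Xi_k$ be sums of $k$ independent copies of $V$, $V_e$ and $S_e$, respectively. Let $H(p)$ be the geometric sum of copies of $V_e$ with ratio $p$. By the classical Pollaczek--Khinchine formula, $H(p)$ is the stationary workload of the $M/GI/1$ queue with job size $V$ and load $p$.

We use three standard facts.
\begin{itemize}
\item \emph{Adding jobs.} An extra job of size $v$ at time $u$ raises the workload at time $t\ge u$ by $(v-I)^+$, where $I$ is the idle time in $[u,t]$ before the addition. Extra jobs of total size $v$ reduce the idle time in any interval by at most $v$.
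\item \emph{Mecke's formula} \cite[Theorem 4.1]{LastP}. For a Poisson process $\Pi$ with intensity $\nu$ and for $\Phi\ge0$, we have $\EE\sum_{x\in\Pi}\Phi(x,\Pi\setminus\{x\})=\int\EE\Phi(x,\Pi)\,\nu(dx)$.
\item \emph{The ballot theorem} \cite{Takacs}. Place finitely many jobs of total size $x$ on the circle $\mathbb R/t\mathbb Z$, according to a rotation-invariant law. With probability $(1-x/t)^+$, the jobs in $[0,s]$ have total size at most $s$ for every $s\le t$.
\end{itemize}

\section{Main Results}\label{sec:main}
Section \ref{sec:two} defines the two random variables that govern convergence. Section \ref{sec:work} treats the workload and Section \ref{sec:full} the full state.

\subsection{Two Sources of Memory}\label{sec:two}
Let $D$ be the geometric sum of copies of $b$ with ratio $m$, and let $r(t)=\PP(D>t)$. Generation $n$ of a cluster has mean size $m^n$, so
\begin{equation}\label{eq:D}
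\lambda_0\,\EE\sum_{j\in C}\phi(d_j)=\lambda\,\EE\phi(D)\qquad\text{for }\phi\ge0.
\end{equation}

The \emph{batch queue} is the $M/GI/1$ queue in which all the work of a cluster arrives at its birth. Its load is also $\rho$. Let $\hat A(t)$ be the total work of the clusters born in $(0,t]$, and put
\[
\hat R(t)=\hat A(t)-t,\qquad \hat\tau(y)=\inf\{t\ge0:y+\hat R(t)\le0\},\qquad B=\hat\tau(S).
\]
Thus $B$ is a busy period, and $\hat\tau(y+y')$ is distributed as the independent sum of $\hat\tau(y)$ and $\hat\tau(y')$. Let $\hat W$ and $\hat X$ be the stationary workload and the stationary age of the busy period in the batch queue. It is classical \cite{Asmussen} that $\hat W$ has the law of $\sup_t\hat R(t)$, that it is a geometric sum of copies of $S_e$ with ratio $\rho$, and that
\begin{equation}\label{eq:q}
q(t):=\PP(\hat X>t)=\PP\big(\hat\tau(\hat W)>t\big)=\lambda_0(1-\rho)\int_t^\infty\PP(B>s)\,ds .
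\end{equation}
In particular, $\hat X$ is a geometric sum and $q$ is convex on $[0,\infty)$. We shall see that $q$ always has the same order as
\[
\chi(t):=\EE\big(\hat A(t)/t-1\big)^+ .
\]
Finally, let $\kappa(\theta)=\lambda_0(\psi_S(\theta)-1)-\theta$, and define
\[
\alpha=\sup\{\theta\ge0:m\psi_b(\theta)<1\},\qquad \gamma=-\min_{\theta\ge0}\kappa(\theta).
\]
We have $\alpha>0$ exactly when $b$ is light-tailed, and $\gamma>0$ exactly when $V$ is light-tailed.

\subsection{Convergence of the Workload}\label{sec:work}
\begin{theorem}\label{thm:work}
Under Assumption \ref{as:stable},
\[
\Delta^W_\emptyset(t)\asymp\PP(D+\hat X>t),\qquad t>0 .
\]
The upper bound holds for every initial state.
\end{theorem}

The lower bound is proved for the single event $\{W(t)=0\}$. Hence the Kolmogorov distance and the error in the idle probability have the same order.

\subsection{Ergodicity of the Full State}\label{sec:full}
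The full state records every old cluster that has not departed, whether or not it currently affects the server. For this reason $D_e$ takes the place of $D$.

\begin{theorem}\label{thm:full}
Let Assumption \ref{as:stable} hold and let $\zeta$ be any initial state.
\begin{enumerate}
\item[(a)] If $\EE b=\infty$, then $\Delta_\zeta(t)=1$ for all $t$.
\item[(b)] If $\EE b<\infty$, then $\PP(\tilde X(0)>t)\asymp\PP(\hat X>t)$ and
\[
\PP(D_e>t)+\PP(D+\hat X>t)\lesssim\Delta_\zeta(t)\le\PP\big(Z(t)\ne\tilde Z(t)\big)\asymp\PP(D_e+\hat X>t).
\]
\item[(c)] If $\EE b<\infty$ and at least one of $b$ and $V$ is light-tailed, then
\[
\Delta_\zeta(t)\asymp\PP(D_e+\hat X>t).
\]
\end{enumerate}
\end{theorem}

Part (c) covers every model in the exponential ergodicity result of \cite{CH}. To state the explicit rates, let $\theta_*$ be the minimizer of $\kappa$ on $[0,\infty)$.

\begin{corollary}[Optimal Exponent]\label{cor:exp}
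Let Assumption \ref{as:stable} hold and let $\zeta$ be any initial state.
\begin{enumerate}
\item[(a)] Both $-t^{-1}\log\Delta_\zeta(t)$ and $-t^{-1}\log\Delta^W_\emptyset(t)$ converge to $\min(\alpha,\gamma)$. So convergence is exponential if and only if $b$ and $V$ are both light-tailed.
\item[(b)] Suppose that $m\psi_b(\alpha)=1$, that $\EE[be^{\alpha b}]<\infty$, and that $\psi_V$ is finite at some point beyond $\theta_*$. Then
\[
\Delta_\zeta(t)\asymp\Delta^W_\emptyset(t)\asymp e^{-\alpha t}+t^{-3/2}e^{-\gamma t},\qquad t\ge1 .
\]
\end{enumerate}
\end{corollary}

The conditions in (b) hold for gamma, phase-type and bounded laws.

\begin{corollary}[Power Laws]\label{cor:power}
Let Assumption \ref{as:stable} hold. Suppose that $\PP(b>t)$ and $\PP(V>t)$ are regularly varying, with indices $-\nu_b<0$ and $-\nu_V<-1$. Then, for $t\ge1$,
\[
\Delta^W_\emptyset(t)\asymp\PP(b>t)+t\,\PP(V>t).
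\]
If $\nu_b>1$, then also $\Delta_\zeta(t)\asymp t\,\PP(b>t)+t\,\PP(V>t)$ for every $\zeta$. If one of the two laws is light-tailed instead, the same holds with its term omitted.
\end{corollary}

\begin{remark}
The exponent in \cite[Theorem 2 and Corollary 1]{CH} is $\eta\mu$. In the notation of that paper, the definitions give $\theta_0\le\alpha$, $\eta_1\le\theta_1/2$ and $\mu\eta_1\le\gamma/2$. Therefore $\eta\mu\le\min(\alpha/60,\gamma/24)$.
\end{remark}

\section{Proof of Theorem \ref{thm:work}}\label{sec:pf1}
Sections \ref{sec:aux} to \ref{sec:PK} state the auxiliary results. The upper and lower bounds follow in Sections \ref{sec:upper} and \ref{sec:lower}. Throughout, put
\[
\sigma=(t-D)^+,\qquad \varphi(t)=\EE q(\sigma).
\]
Since $q(0)=\rho$, we have $\varphi(t)\asymp\PP(D+\hat X>t)$.

\subsection{Clusters and the Auxiliary $M/GI/1$ Queue}\label{sec:aux}
The first lemma applies to $D$, $\hat X$ and $H(p)$. Its first assertion is well known \cite{Brown}.

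\begin{lemma}\label{lem:geom}
A geometric sum $Y$ satisfies $\PP(Y>s+t)\ge\PP(Y>s)\PP(Y>t)$ for $s,t\ge0$. Its decay rate $\lim_t-t^{-1}\log\PP(Y>t)$ exists and equals $\sup\{\theta:\psi_Y(\theta)<\infty\}$. If $Y'\ge0$ and $\psi_{Y'}(\theta)<\infty$ for some $\theta$ above this rate, then $Y+Y'\preceq Y$.
\end{lemma}

The decay rate of $D$ is thus $\alpha$. The next lemma shows that the left side of \eqref{eq:D} may be weighted exponentially in the number of later customers.

\begin{lemma}\label{lem:cluster}
Let $1<z\le z_c$. Uniformly over nondecreasing $\phi\ge0$,
\[
\EE\sum_{j\in C}z^{K_j}\phi(d_j)\lesssim\EE\phi(D).
\]
Moreover, $\PP(L>t)\asymp r(t)$.
\end{lemma}

Put $z_*=\psi_V(\theta_*)$ and $\beta=(1+\rho)/2$. We have $z_*<z_c$. This is clear if $\theta_*=0$. Otherwise the left derivative of $\kappa$ at $\theta_*$ is finite. As $\psi_S=\EE\psi_V^{|C|}$, this gives $\EE[|C|z_*^{|C|}]<\infty$, and \eqref{eq:borel} applies.

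\begin{lemma}\label{lem:batch}
The batch queue has the following properties.
\begin{enumerate}
\item[(a)] Both $\PP(B>t)$ and $q(t)$ equal $e^{-\gamma t+o(t)}$.
\item[(b)] For every $z>z_*$, we have $\PP(\hat\tau(\Sigma_k)>t)\lesssim z^k\PP(B>t)\lesssim z^kq(t)$.
\item[(c)] $\rho^k\PP(\hat\tau(\Xi_k)>t)\lesssim k^3\beta^k\chi(t)$. Moreover, $q\asymp\chi$, and $\hat X+\hat X'\preceq\hat X$ for an independent copy $\hat X'$.
\item[(d)] If $\gamma>0$, then $q(t)\lesssim\PP(B>t)$.
\end{enumerate}
\end{lemma}

The next lemma lets us start from the empty state.

\begin{lemma}\label{lem:init}
The coupled systems started from $\zeta$ and from $\emptyset$ are in different states at time $t$ with probability $\lesssim q(t)$.
\end{lemma}

From now on $W$ and $Z$ refer to the system started from $\emptyset$.

\subsection{Idle Times of the Hawkes Queue}
Let $I(s,t)$ be the idle time of the stationary Hawkes queue in $[s,t]$. Define
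\[
\Gamma_k(s)=\EE\big(\Sigma_k-I(0,s)\big)^+,\qquad \pi_k(s)=\PP\big(\tilde W(0)=0,\ I(0,s)\le\Sigma_k\big).
\]
The function $u\mapsto I(-u,0)$ tends to infinity and has derivative $\ind{\tilde W(-u)=0}$. By stationarity,
\begin{equation}\label{eq:Gamma}
\Gamma_k(s)=\int_s^\infty\pi_k(u)\,du .
\end{equation}
Let $A_0(t)$ be the work that has arrived by time $t$ from new clusters, and put
\[
\tau(y)=\inf\{t\ge0:y+A_0(t)-t\le0\},\qquad q_0(s)=\PP\big(\tau(H(\rho_0))>s\big),
\]
where $\rho_0=\lambda_0\EE V$ is the load due to immigrants. Note that $\tau(y)\le\hat\tau(y)$.

\begin{proposition}\label{prop:compare}
There are constants $c_0,c_1>0$ such that the following hold with $a(s)=c_0\EE[b\wedge s]$.
\begin{enumerate}
\item[(a)] For every $z>z_*$, we have $\Gamma_k(s)\lesssim z^kQ(s)$. Here $Q(s)=q((s-a(s))^+)$ if $\gamma=0$ or $\EE b<\infty$, and $Q(s)=e^{-c_1s}$ otherwise.
\item[(b)] Suppose that $\gamma=0$ or $\EE b<\infty$. For every $\varepsilon>0$ there is $c_\varepsilon<\infty$ such that
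\[
q(s+a(s))\le c_\varepsilon q_0(s)+\varepsilon q(s),\qquad s\ge0 .
\]
\item[(c)] For $0\le u\le t$,
\[
\PP(\tilde W>0\text{ on }[u,t])\ge q_0(t-u),\qquad \PP(W>0\text{ on }[u,t])\ge q_0(t-u)-q(t).
\]
\end{enumerate}
\end{proposition}

The function $s-a(s)$ is convex and vanishes at $0$, so $Q$ is nonincreasing. The shift $a(s)$ can change the order of $q(s)$, but not after averaging over $D$.

\begin{lemma}\label{lem:shift}
$\EE q\big((\sigma-a(\sigma))^+\big)\lesssim\varphi(t)\lesssim\EE q\big(\sigma+a(\sigma)\big)$.
\end{lemma}

If $\gamma>0$ and $\EE b=\infty$, then $\alpha=0$. Lemma \ref{lem:geom}, applied with $Y'=\hat X$ and with $Y'$ exponential, then gives $\varphi(t)\asymp r(t)$ and $\EE e^{-c_1\sigma}\lesssim r(t)$. Together with Lemma \ref{lem:shift}, this shows that in every case
\begin{equation}\label{eq:Q}
\EE Q(\sigma)\lesssim\varphi(t).
\end{equation}

\subsection{A Pollaczek--Khinchine Formula for Hawkes Input}\label{sec:PK}
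Here and in Section \ref{sec:upper} we shift time, so that the system starts at $-t$ and is observed at $0$. Old clusters are then those born before $-t$. A customer who arrived at time $-s$ has \emph{age} $s$.

Let $\eta_t$ be the collection of customers who arrived by time $0$ from clusters born in $[-t,0]$, for $0\le t\le\infty$. Let $\xi$ be a finite collection of extra customers with given ages and job sizes. Write $\xi[0,s]$ for the total size of those of age at most $s$, and likewise for $\eta_t$. Define
\begin{equation}\label{eq:Wxi}
W_t^\xi=\sup_{s\ge0}\big\{\eta_t[0,s]+\xi[0,s]-s\big\}.
\end{equation}
Let $F_t^\xi$ be the event that the supremum is attained at $s=0$ or at the age of a customer of $\xi$. Without extra customers, $W_t^\emptyset$ has the law of $W(t)$, $W_\infty^\emptyset=\tilde W(0)$, and $F_t^\emptyset=\{W_t^\emptyset=0\}$ almost surely.

We need two random collections. Let $C(t)$ consist of the customers who arrive by time $0$ from an extra cluster born at $-t$. Let $C^\circ$ be the earlier part of the cluster of a typical customer, as seen at that customer's arrival. Precisely, its joint law with $D$ is given by
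\begin{equation}\label{eq:palm}
\lambda\,\EE\Phi(C^\circ,D)=\lambda_0\,\EE\sum_{j\in C}\Phi\big(\{(d_j-d_i,V_i):d_i<d_j\},\,d_j\big).
\end{equation}
Given the ages in $C^\circ$, its job sizes are independent copies of $V$.

\begin{proposition}\label{prop:PK}
For every $\xi$, every Borel function $g:[0,\infty)\to[0,1]$ and every $t\le\infty$,
\begin{equation}\label{eq:PK}
\EE g(W_t^\xi)\le\EE\big[g(W_t^\xi);F_t^\xi\big]+\rho\,\EE g\big(W_t^{\xi+C^\circ}+V_e\big),
\end{equation}
with equality if $t=\infty$. In particular, $\PP(F_\infty^\xi)=1-\rho$. For $t<\infty$,
\begin{equation}\label{eq:flat}
\PP(F_t^\xi)-(1-\rho)=\rho\,r(t)+\lambda_0\,\EE\big[W_t^{\xi+C(t)}-W_t^\xi\big].
\end{equation}
\end{proposition}

The proof is a level-crossing argument in the tradition of \cite{BP}. Allowing extra customers is what makes it possible to iterate \eqref{eq:PK}.

\subsection{The Upper Bound}\label{sec:upper}
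Let $\xi_n$ be the union of $n$ independent copies of $C^\circ$. Iterating \eqref{eq:PK} gives
\begin{equation}\label{eq:series}
\EE g(W_t^\emptyset)\le\sum_{n\ge0}\rho^n\,\EE\big[g(W_t^{\xi_n}+H_n);F_t^{\xi_n}\big],
\end{equation}
with equality for $t=\infty$.

Let $G^\xi$ be the event that the supremum defining $W_\infty^\xi$ is attained at some $s$ that is $0$ or an age in $\xi$, and that no old customer has age at most $s$. On $G^\xi$ we have $W_t^\xi=W_\infty^\xi$, and both $F_t^\xi$ and $F_\infty^\xi$ occur. Subtracting the case $t=\infty$ of \eqref{eq:series} therefore yields
\begin{equation}\label{eq:TVsum}
\Delta^W_\emptyset(t)\le\sum_{n\ge0}\rho^n\,\PP\big(F_t^{\xi_n}\setminus G^{\xi_n}\big).
\end{equation}
Let $\xi$ have $k$ customers with fixed ages and independent sizes distributed as $V$. Since $\PP(F_\infty^\xi)=1-\rho$,
\begin{equation}\label{eq:split}
\PP(F_t^\xi\setminus G^\xi)=\big[\PP(F_t^\xi)-(1-\rho)\big]+\PP(F_\infty^\xi\setminus G^\xi).
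\end{equation}
We bound both terms using
\[
\Psi_k=\lambda_0\,\EE\sum_{j\in C}\Gamma_{k+K_j}\big((t-d_j)^+\big).
\]

\emph{The first term is at most $\Psi_k$.} In \eqref{eq:flat}, add the customers of $C(t)$ one at a time, latest arrival first. When $j$ is added, the input consists of $\eta_t\subset\eta_\infty$ and at most $k+K_j-1$ other jobs. The idle time in $[d_j-t,0]$ is thus at least $I(d_j-t,0)$ minus the sizes of those jobs. Given the delays, $j$ therefore raises the mean workload by at most $\Gamma_{k+K_j}(t-d_j)$. The summands of $\Psi_k$ with $d_j>t$ cover the term $\rho r(t)$, by \eqref{eq:D}.

\emph{The second term is at most $k\Psi_k$.} Fix one of the $k$ ages $s$ in $\xi$. Suppose that the supremum defining $W_\infty^\xi$ is attained at $s$, and that some old customer has age at most $s$. The queue fed by $\eta_\infty+\xi$ is then empty just before $-s$ and has no idle time in $[-s,0]$.

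Let $j$ be the first old customer to arrive in $[-s,0]$, let $u$ be its age, and let $C$ be its cluster. Then $u+d_j>t$. Remove $\xi$ and $C$. Among the jobs arriving in $[-s,0]$, this removes only jobs of $\xi$ and some of the last $K_j$ jobs of $C$. The remaining queue is thus empty at $-s$, and its idle time in $[-s,0]$ is at most the total size of these $k+K_j$ jobs. By Mecke's formula, the probability of the event considered is at most
\[
\lambda_0\,\EE\sum_{j\in C}\int_0^s\ind{u+d_j>t}\,\pi_{k+K_j}(s)\,du .
\]
Since $\pi_i(s)\le\pi_i(u)$ for $u\le s$, this is at most $\Psi_k$ by \eqref{eq:Gamma}.

\emph{Summation.} Proposition \ref{prop:compare}(a), Lemma \ref{lem:cluster} and \eqref{eq:Q} give $\Psi_k\lesssim z^k\varphi(t)$ for every $z\in(z_*,z_c)$. Because $z$ is arbitrary, the same bound holds for $(k+1)\Psi_k$. Hence \eqref{eq:TVsum} and \eqref{eq:split} give
\[
\Delta^W_\emptyset(t)\lesssim\varphi(t)\sum_{n\ge0}\big(\rho\,\EE z^{|C^\circ|}\big)^n .
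\]
By \eqref{eq:palm}, $\rho\EE z^{|C^\circ|}=\lambda_0\EE V\cdot\EE\sum_{i=0}^{|C|-1}z^i$, which is continuous for $z<z_c$. If $\theta_*=0$, its value at $z_*$ is $\rho$. Otherwise $z_*-1\ge\theta_*\EE V$, and the value is
\[
\lambda_0\EE V\,\frac{\psi_S(\theta_*)-1}{z_*-1}\le\frac{\lambda_0(\psi_S(\theta_*)-1)}{\theta_*}=1-\frac{\gamma}{\theta_*}<1 .
\]
So the series converges for $z$ close to $z_*$. This proves the upper bound for $\emptyset$. Lemma \ref{lem:init} extends it to every $\zeta$, since $q\le\varphi$.

\subsection{The Lower Bound}\label{sec:lower}
Put $\delta(t)=\PP(W(t)=0)-(1-\rho)$, so that $\delta(t)\le\Delta^W_\emptyset(t)$.

Take all customers of the clusters born in $(0,t]$, including those who arrive after $t$, and reduce their arrival times modulo $t$. The result contains the true input on $(0,t]$. Given its total work $\hat A(t)$, its law is invariant under rotations. Apply the ballot theorem backward from time $t$. This gives
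\[
\PP(W(t)=0)\ge\EE\big(1-\hat A(t)/t\big)^+=1-\rho+\chi(t).
\]
By Lemma \ref{lem:batch}(c),
\begin{equation}\label{eq:wrap}
\delta(t)\ge\chi(t)\gtrsim q(t).
\end{equation}

Next use \eqref{eq:flat} with $\xi=\emptyset$. An added customer raises the final workload by its full size if the server is busy from its arrival onward. Hence \eqref{eq:D} and Proposition \ref{prop:compare}(c) give
\begin{equation}\label{eq:low}
\delta(t)\ge\rho\,r(t)+\rho\,\PP\big(D\le t,\ W>0\text{ on }[D,t]\big)\ge\rho\big(\EE q_0(\sigma)-q(t)\big).
\end{equation}
If $\gamma>0$ and $\EE b=\infty$, the first inequality suffices, because $\varphi\asymp r$.

In the other cases, \eqref{eq:wrap} and \eqref{eq:low} give $\EE q_0(\sigma)\lesssim\delta(t)$. By Lemma \ref{lem:shift} and Proposition \ref{prop:compare}(b), there is $c>0$, independent of $\varepsilon$, such that
\[
c\,\varphi(t)\le\EE q(\sigma+a(\sigma))\le c_\varepsilon\EE q_0(\sigma)+\varepsilon\varphi(t).
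\]
Taking $\varepsilon=c/2$ gives $\varphi(t)\lesssim\delta(t)$. \qed

\section{Proof of Theorem \ref{thm:full} and Corollaries \ref{cor:exp} and \ref{cor:power}}\label{sec:pf2}

\subsection{Proof of Theorem \ref{thm:full}}
The number of old clusters that depart at or after time $t$ is Poisson. By Lemma \ref{lem:cluster}, its mean is
\begin{equation}\label{eq:ell}
\ell(t)=\lambda_0\EE(L-t)^+\asymp\int_t^\infty r(u)\,du .
\end{equation}
If $\EE b=\infty$, this is infinite. The stationary memory is then infinite almost surely, whereas the memory of the system started from $\zeta$ is finite. This proves (a).

Now let $\EE b<\infty$. Then $a$ is bounded, so Lemma \ref{lem:geom} gives $Q(s)\asymp q(s)\asymp q(s+a(s))$. Fix $z\in(z_*,z_c)$. Proposition \ref{prop:compare}(a) and (b), the latter with small $\varepsilon$, yield
\begin{equation}\label{eq:fin}
\PP(I(0,s)\le\Sigma_k)\le\frac{\Gamma_{k+1}(s)}{\EE V}\lesssim z^kq(s),\qquad q_0(s)\gtrsim q(s).
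\end{equation}
The case $k=0$ and Proposition \ref{prop:compare}(c) show that $\PP(\tilde X(0)>t)\asymp q(t)$.

If the initial age of the busy period is $x$, its age at time $t$ is at most $x+t$. Hence $\Delta_\zeta(t)\gtrsim q(t+x)\ge q(x)q(t)$ for every $\zeta$. By Lemma \ref{lem:init}, neither the order of $\Delta_\zeta$ nor that of the probability of not being coupled depends on $\zeta$. We may thus take $\zeta=\emptyset$. Put
\[
w(t)=\int_0^tr(u)q(t-u)\,du,\qquad\text{so that}\qquad q(t)\le\PP(D_e+\hat X>t)\asymp\ell(t)+w(t).
\]

\emph{Lower bound on $\Delta_\emptyset$.} The memory $N_0(t)$ contains no cluster born more than $t$ time units earlier. The stationary memory contains one with probability $1-e^{-\ell(t)}\asymp\PP(D_e>t)$. Together with Theorem \ref{thm:work}, this gives the first inequality in (b). The second is the coupling inequality.

\emph{Upper bound for the coupling.} If $Z(t)\ne\tilde Z(t)$, one of the following occurs:
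\begin{enumerate}
\item[(i)] an old cluster departs at or after $t$;
\item[(ii)] $\tilde W>0$ on $[0,t]$;
\item[(iii)] the stationary busy period in progress at $t$ began after $0$ and has received an old customer by time $t$.
\end{enumerate}
The first two have total probability $\lesssim\ell(t)+q(t)$. In (iii), let $j$ be the first old customer of that busy period, and let $u$ be its arrival time. After its cluster is removed, the idle time in $[u,t]$ is at most the total size of the last $K_j$ jobs of the cluster. By Mecke's formula, \eqref{eq:fin} and Lemma \ref{lem:cluster}, the probability of (iii) is at most
\[
\lambda_0\int_0^t\EE\sum_{j\in C}\ind{d_j>u,\ I(u,t)\le\Sigma_{K_j}}\,du\lesssim w(t).
\]

\emph{Lower bound for the coupling.} Let $\Lambda$ be the last arrival time of an old customer. It is independent of $W$, and $\PP(\Lambda\le u)=e^{-\ell(u)}$ for $u\ge0$. Its density on $(0,\infty)$ is thus of order $r(u)$. If $0<\Lambda\le t$ and $W>0$ on $[\Lambda,t]$, then $\tilde W(t)>W(t)$. Proposition \ref{prop:compare}(c) and \eqref{eq:fin} give
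\[
\PP\big(Z(t)\ne\tilde Z(t)\big)\ge c\,w(t)-q(t)
\]
for some $c>0$. The same probability is at least $\Delta_\emptyset(t)\gtrsim\ell(t)+q(t)$. This completes (b).

For (c), suppose first that $\gamma>0$. By Lemma \ref{lem:batch}(d) and \eqref{eq:q}, $q$ is bounded by a multiple of the density of $\hat X$ on $(0,\infty)$. So $w(t)\lesssim\PP(D+\hat X>t)$. If instead $\gamma=0<\alpha$, then $D_e+\hat X\preceq\hat X$ by Lemmas \ref{lem:geom} and \ref{lem:batch}(a). In both cases the two sides of (b) have the same order. \qed

\subsection{Proof of Corollaries \ref{cor:exp} and \ref{cor:power}}
The theorems bound both distances below by a multiple of $r(t)+q(t)$, whose decay rate is $\min(\alpha,\gamma)$. For $0<\theta<\min(\alpha,\gamma)$, the variables $D$, $D_e$ and $\hat X$ have finite exponential moments of order $\theta$. Markov's inequality then completes Corollary \ref{cor:exp}(a).

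In (b), the Cram\'er--Lundberg estimate for geometric sums \cite[Section XI.6]{Feller} states that $e^{\alpha t}r(t)$ has a positive finite limit. So $\PP(D_e>t)\asymp r(t)\asymp e^{-\alpha t}$. Since $z_*<z_c$, the function $\kappa$ is finite near $\theta_*$, and $\kappa'(\theta_*)=0$. Let $\PP^*$ have density $e^{\theta_*\hat R(t)+\gamma t}$. Under $\PP^*$, $\hat R$ is a centered L\'evy process with all moments finite, and
\[
\chi(t)=t^{-1}e^{-\gamma t}\,\EE^*\big[\hat R(t)^+e^{-\theta_*\hat R(t)}\big].
\]
By the Berry--Esseen theorem, $\hat R(t)$ lies in any unit interval with $\PP^*$-probability $\lesssim t^{-1/2}$. For large fixed $c$, it lies in $[1,c]$ with $\PP^*$-probability $\gtrsim t^{-1/2}$. Hence $q(t)\asymp\chi(t)\asymp t^{-3/2}e^{-\gamma t}$ for $t\ge1$. Both distances have order $e^{-\alpha t}+\int_0^te^{-\alpha u}q(t-u)\,du$. This is of order $e^{-\alpha t}$ if $\alpha\le\gamma$, and of order $q(t)$ if $\alpha>\gamma$.

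For Corollary \ref{cor:power}, recall that a sum of an independent light-tailed number of i.i.d.\ regularly varying terms has a tail asymptotic to the mean number of terms times the tail of one term \cite[Chapter 3]{FKZ}. So $r(t)\asymp\PP(b>t)$ and $\PP(S>t)\asymp\PP(V>t)$. For regularly varying $S$, De Meyer and Teugels \cite{DMT} show that $\PP(B>t)\sim(1-\rho)^{-1}\PP(S>(1-\rho)t)$; see also \cite{Zwart}. Karamata's theorem now gives $q(t)\asymp t\PP(V>t)$, and $\PP(D_e>t)\asymp t\PP(b>t)$ if $\nu_b>1$. A light-tailed law contributes an exponentially small term instead. The claims follow from Theorems \ref{thm:work} and \ref{thm:full}(b), because
\[
\max\{\PP(Y>t),\PP(Y'>t)\}\le\PP(Y+Y'>t)\le\PP(Y>t/2)+\PP(Y'>t/2)
\]
for nonnegative $Y$ and $Y'$. \qed

\section{Conclusion}\label{sec:concl}
The workload of every stable Hawkes$/GI/1$ queue relaxes like the sum of a cluster delay and the age of an $M/GI/1$ busy period. We have also found the exact order of the probability that the semi-synchronous coupling has not succeeded by time $t$. That coupling is optimal up to a constant when one tail is light, and in the power-law case.

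One case is not settled. Suppose that $\EE b<\infty$ and that neither tail is light. If the tails are irregular, the bounds on $\Delta_\zeta$ in Theorem \ref{thm:full}(b) need not match, and we do not know the exact order for the full state. Also, our constants depend on the model. Their behavior as $\rho\to1$ or $m\to1$ would matter for the staffing questions raised in \cite{CH}.

\newpage
\appendix
\begin{center}{\large\bf APPENDIX}\end{center}
\section{Proofs}

\subsection{Proofs of Auxiliary Results in Section \ref{sec:aux}}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
Let $n(t)$ be the number of summands needed to exceed $t$, so that $\PP(Y>t)=\EE p^{n(t)}$. We have $n(s+t)\le n(s)+n'(t)$, where $n'$ is computed from the summands after the first $n(s)$. This proves the inequality. The limit exists by Fekete's lemma, and it is then the abscissa of convergence of $\psi_Y$. For $\theta$ above it and $y\ge0$,
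\[
\PP(Y>t-y)\le\frac{\PP(Y>t)}{\PP(Y>y)}\lesssim e^{\theta y}\,\PP(Y>t).
\]
Now average over $y=Y'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cluster}]
Let $K(u)=\#\{j:d_j>u\}$ and $\omega(u)=\EE z^{K(u)}-1$. We claim that
\begin{equation}\label{eq:mobius}
\omega(u)\le\Theta(r(u))\quad\text{for all }u\in\mathbb R,\qquad\text{where }\ \Theta(x)=\frac{2(1-m)}{m}\cdot\frac{x}{1+x}.
\end{equation}
For $u<0$ this follows from \eqref{eq:borel}, since $\Theta(1)=1/m-1$. For $u\ge0$, conditioning on the first generation gives
\[
\omega(u)=\exp\big(m\EE\omega(u-b)\big)-1,\qquad r(u)=m\EE r(u-b).
\]
Let $\omega_n$ be defined like $\omega$ for the cluster cut after generation $n$. Then $\omega_0$ satisfies \eqref{eq:mobius}. Suppose that $\omega_n$ does. For $u\ge0$ put $x=r(u)$ and $y=m\Theta(x/m)=2(1-m)x/(m+x)<2$. Since $\Theta$ is concave, Jensen's inequality gives
\[
\omega_{n+1}(u)\le e^y-1\le\frac{y}{1-y/2}=\Theta(x).
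\]
Induction and monotone convergence prove \eqref{eq:mobius}.

The delays are almost surely distinct. So $\sum_{j:d_j>u}z^{K_j}=z(z^{K(u)}-1)/(z-1)$, whose mean is $\lesssim r(u)$ for all real $u$. Integrating over the level sets of $\phi$ proves the first assertion. Next, $\EE K(u)=r(u)/(1-m)$, and $\EE K(u)^2\lesssim r(u)$ by \eqref{eq:mobius}. The Markov and Cauchy--Schwarz inequalities give $\PP(K(u)\ge1)\asymp r(u)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:batch}]
We first recall Tak\'acs's description of a busy period \cite{Takacs}. Start with workload $y>0$. The probability that exactly $n$ clusters are born before $\hat\tau(y)$, and that in random order they lie in $dC_1,\dots,dC_n$, is
\begin{equation}\label{eq:takacs}
\frac yT\,\frac{(\lambda_0T)^n}{n!}\,e^{-\lambda_0T}\prod_{i=1}^n\PP(C\in dC_i),\qquad T=y+S_1+\dots+S_n .
\end{equation}
On this event $\hat\tau(y)=T$. Indeed, these must be the only clusters born in $[0,T]$, and by the ballot theorem they keep the server busy until $T$ with probability $y/T$.

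\medskip\noindent(a) Markov's inequality gives $\PP(B>t)\le\PP(S+\hat R(t)>0)\le\psi_S(\theta_*)e^{-\gamma t}$. Conversely, suppose that $\hat R(t)>0$. Rotate the input on $[0,t]$ so that it starts at the last arrival time $u$ that minimizes $\hat R(u-)$. The rotated input keeps the server busy beyond $t$. Mecke's formula therefore gives
\begin{equation}\label{eq:cyc}
\PP(\hat R(t)>0)\le\lambda_0t\,\PP(B>t).
\end{equation}
Cram\'er's theorem on $\mathbb R$ needs no moment condition. The rate function of $\hat A(t)/t$ is finite, hence continuous, on $(0,\infty)$, and it equals $\gamma$ at $1$. So the left side of \eqref{eq:cyc} is $e^{-\gamma t+o(t)}$. The claim for $q$ follows from \eqref{eq:q} and $q\le1$.

\medskip\noindent(b) The argument is modeled on the ratio limit theorem of Chung and Erd\H{o}s \cite{CE}. Clusters with a single customer are born at rate $\lambda_1=\lambda_0e^{-m}$. Start with workload $\Sigma_k$, and write $\PP_k$ for the law and $T=\hat\tau(\Sigma_k)$. Let $n_s$ be $k$ plus the number of single-customer clusters born by time $s$.

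In \eqref{eq:takacs}, separate the single-customer clusters from the others. The $k$ initial jobs have the same law as these clusters, and by symmetry the factor $y=\Sigma_k$ may be replaced by $kV_1$. Comparing the resulting expressions for $k$ and for $1$ gives, for $n\ge k$,
\[
\PP_k(T\in ds,\,n_T=n)=k\,\frac{(n-1)!}{(n-k)!\,(\lambda_1s)^{k-1}}\;\PP_1(T\in ds,\,n_T=n).
\]
Hence
\[
\PP_k(T>t,\ n_T\le z\lambda_1T)\le kz^{k-1}\PP_1(T>t)\le kz^{k-1}\PP(B>t).
\]
For the complementary event, put $x=z/z_*>1$. The process
\[
x^{n_s}\exp\big(\theta_*(\Sigma_k+\hat R(s))+\gamma s-\lambda_1z_*(x-1)s\big)
\]
is a positive martingale with mean $z^k$. On $\{n_T>z\lambda_1T\}$ its value at $T$ is at least $e^{(\gamma+c)T}$, where $c=\lambda_1z_*(x\log x-x+1)>0$. By optional stopping,
\[
\PP_k(T>t,\ n_T>z\lambda_1T)\le z^ke^{-(\gamma+c)t}.
\]
By (a), this is $\lesssim z^k\PP(B>t)$. The factor $k$ can be absorbed because $z>z_*$ is arbitrary. This proves the first inequality.

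For the second, note that $\hat\tau(S+V)\ge\hat\tau(S)+V$. Taking $z\in(z_*,z_c)$, we get
\[
\EE V\cdot\PP(B>t)\le\EE(\hat\tau(S+V)-t)^+\lesssim\EE z^{|C|+1}\cdot\EE(B-t)^+\lesssim q(t).
\]

\medskip\noindent(c) Assume first that $S\le t$ almost surely. Put $M=\hat A(t)/t$ and $\chi=\chi(t)$. Mecke's formula gives
\begin{equation}\label{eq:sb}
\EE[M\phi(\hat A(t))]=\lambda_0\EE[S\phi(\hat A(t)+S)]\qquad\text{for }\phi\ge0 .
\end{equation}
In particular, $\EE[M(M-2)^+]\le\rho\chi$. Since $((M-1)^+)^2\le(M-1)^++M(M-2)^+$, we get $\EE((M-1)^+)^2\le2\chi$. Define
\[
u_j=\rho^j\,\EE(M-1+\Xi_j/t)^+,\qquad v_j=\rho^j\,\EE\big[M(M-1+\Xi_j/t)^+\big].
\]
As $M\le1+(M-1)^+$ and $\Xi_j\le jt$, we have $v_j\le u_j+(j+2)\rho^j\chi$. For convex $\phi\ge0$, the trapezoid inequality and \eqref{eq:sb} give
\[
\rho\,\EE\phi(\hat A(t)+S_e)=\lambda_0\EE\int_0^S\phi(\hat A(t)+x)\,dx\le\tfrac12\EE\big[(\rho+M)\phi(\hat A(t))\big].
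\]
Thus $u_{j+1}\le\frac12(\rho u_j+v_j)\le\beta u_j+\frac12(j+2)\rho^j\chi$. Starting from $u_0=\chi$, induction yields $u_j\le(j+1)^2\beta^j\chi$. Hence $v_j\le(j+2)^2\beta^j\chi$.

By \eqref{eq:takacs}, $\PP(\hat\tau(y)\in ds)$ is $y/s$ times the mean number of zeros of $y+\hat R$ in $ds$. There is a zero after $t$ with probability $\PP(y+\hat R(t)+\hat W>0)$, and each zero is followed by another with probability $\rho$. So
\[
\PP(\hat\tau(y)>t)\le\frac{y}{(1-\rho)t}\,\PP\big(y+\hat R(t)+\hat W>0\big).
\]
Put $y=\Xi_k$, and use symmetry to replace the factor $y$ by $k$ times one summand. For every real $x$ we have $\rho\EE[S_e;S_e+x>0]\le\lambda_0\EE[S(S+x)^+]$. With \eqref{eq:sb} and the geometric form of $\hat W$, this gives
\begin{align}
\rho^k\PP(\hat\tau(\Xi_k)>t)&\le\frac{k\rho^{k-1}}{(1-\rho)t}\,\EE\big[M(\hat R(t)+\Xi_{k-1}+\hat W)^+\big]\notag\\
&=k\sum_{j\ge k-1}v_j\le k\chi\sum_{j\ge k-1}(j+2)^2\beta^j .\label{eq:ladder}
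\end{align}

For general $S$, consider the queue with batch size $S\wedge t$. Let $\rho'\le\rho$ and $\chi'$ be its parameters. Truncation changes neither the event $\{\hat\tau(y)>t\}$ nor $(1-M)^+$. The latter fact gives $\chi=\chi'+\rho-\rho'$. Now
\[
\rho^k\PP(\hat\tau(\Xi_k)>t)=\int\PP\big(\hat\tau(x_1+\dots+x_k)>t\big)\prod_{i=1}^k\lambda_0\PP(S>x_i)\,dx_i .
\]
The part where all $x_i<t$ is the same quantity for the truncated queue, so it obeys the final bound in \eqref{eq:ladder}. The rest is at most $k\rho^{k-1}(\rho-\rho')\le k\rho^{k-1}\chi$. This proves the first assertion.

Summing over $k$ with weights $1-\rho$ and $(1-\rho)^2(k+1)$ gives $q(t)\lesssim\chi(t)$ and $\PP(\hat X+\hat X'>t)\lesssim\chi(t)$. Finally, by the ballot theorem the batch queue started empty is idle at $t$ with probability $1-\rho+\chi(t)$. It agrees with the stationary batch queue at $t$ unless the latter is busy throughout $[0,t]$. So $\chi\le q$.

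\medskip\noindent(d) Fix $y$ with $\lambda'=\lambda_0\PP(S\le y)>0$. Let $n'_t$ count the clusters born in $(0,t]$ with work at most $y$. Under the measure with density $e^{\theta_*\hat R(t)+\gamma t}$, it is Poisson with mean $(1+3\varepsilon)\lambda't$ for some $\varepsilon>0$. Since $x^+\le e^{\theta_*x}/\theta_*$, the Poisson lower tail bound gives, for some $c>0$,
\[
\EE\big[\hat R(t)^+;\,n'_t\le(1+2\varepsilon)\lambda't\big]\lesssim e^{-(\gamma+c)t}.
\]
By (a) and (c), this is $o(\EE\hat R(t)^+)$. For large $t$, Mecke's formula then gives
\[
\EE(\hat R(t)+y)^+\ge\frac{\EE[\hat R(t)^+n'_t]}{\lambda't}\ge(1+\varepsilon)\,\EE\hat R(t)^+ .
\]
Therefore
\[
\varepsilon t\chi(t)\le y\,\PP(\hat R(t)>-y)\lesssim\PP(\hat R(t+1)>0)\le\lambda_0(t+1)\PP(B>t),
\]
where we used $\PP(\hat R(1)>y)>0$ and \eqref{eq:cyc}. Now apply (c). For bounded $t$ the claim is trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:init}]
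Let $W_\zeta$ be the workload started from $\zeta$. Let $J_0$ be the work still to arrive from the initial memory, and let $L_0\ge0$ be a time by which it has all arrived. Put $y=W_\zeta(0)+J_0+L_0+1$, so that $\hat\tau(y)>L_0$. If $W_\zeta>0$ on $[L_0,s]$, the idle time up to $s$ is at most $L_0$, and so $W_\zeta(s)<y+\hat R(s)$. Hence $W_\zeta$ vanishes somewhere in $[L_0,\hat\tau(y)]$. The workload started from $\emptyset$ is smaller, so it vanishes too, and the two states agree from $\hat\tau(y)$ on.

Choose $k$ with $\PP(\Sigma_k\ge y)\ge1/2$. Then $\PP(\hat\tau(y)>t)\le2\PP(\hat\tau(\Sigma_k)>t)$, and Lemma \ref{lem:batch}(b) applies.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:compare} and Lemma \ref{lem:shift}}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
\emph{Step 1: old clusters.} Consider the old clusters that have an arrival in $(0,s]$. Let $\bar K(s)$ be their total number of customers and $\bar J(s)$ their total work. These processes have independent increments and are independent of the new clusters. For a given cluster, the birth epochs that qualify have measure at most $\sum_j(d_j\wedge s)$. Given the family tree, each term has mean at most $|C|\EE[b\wedge s]$. So for $1<z<z_c$ and $s\le\infty$,
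\begin{equation}\label{eq:Kbar}
\log\EE z^{\bar K(s)}\le\lambda_0\EE\big[|C|^2z^{|C|}\big]\,\EE[b\wedge s].
\end{equation}
For $u\le s$, conservation of work gives
\begin{equation}\label{eq:up}
0\le\tilde W(u)\le\tilde W(0)+J(s)+\hat R(u)+I(0,s),
\end{equation}
where $J(s)\le\bar J(s)$ is the old work arriving in $(0,s]$.

For a bound in the other direction, let $\check A(u)$ be the total work of the clusters, old or new, that depart in $(0,u]$. By the displacement theorem, the process $\check A$ has the law of $\hat A$. Clearly
\begin{equation}\label{eq:down}
\check A(u)\le A_0(u)+\bar J(u).
\end{equation}

\emph{Step 2: (a) and (b) when $\gamma>0$ and $\EE b<\infty$.} Let $\bar K=\bar K(\infty)$ and $z\in(z_*,z_c)$. By \eqref{eq:up}, \eqref{eq:Kbar} and Lemma \ref{lem:batch}(b),
\[
\pi_k(s)\le\PP\big(\hat\tau(\Sigma_{k+1+\bar K})>s\big)\lesssim z^k\PP(B>s).
\]
Integrating gives $\Gamma_k\lesssim z^kq$, which proves (a).

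Put $K'=|C|+\bar K$, with $C$ an independent cluster. By \eqref{eq:down}, the inequality $\tau\le\hat\tau$ and Lemma \ref{lem:batch}(b), there is a constant $c$ such that for every $n$,
\[
\PP(B>s)\le\PP(\tau(\Sigma_{K'})>s)\le\PP(\tau(\Sigma_n)>s)+c\,\EE[z^{K'};K'>n]\,\PP(B>s).
\]
Choose $n$ so that the last coefficient is at most $1/2$. We have $V\preceq V_e+1$, and therefore $\Sigma_n\preceq H_n+n\preceq H_{n'}\preceq H(\rho_0)$ for large $n'$. With Lemma \ref{lem:batch}(d), this gives $q(s)\lesssim\PP(B>s)\lesssim q_0(s)$, which proves (b).

\emph{Step 3: separating job sizes from arrival times.} This device is standard for heavy tails; see for instance \cite{ASS}. Fix
\[
\rho<p'<p<\rho/\beta,\qquad \EE V/p'<v<1/\lambda .
\]
Since $v\lambda<1$, we can fix $\theta>0$ such that $x=e^{\theta v}<z_c$ and $\kappa_0=\theta-\lambda_0(\EE x^{|C|}-1)>0$. Set $c_0=\lambda_0\EE[|C|^2x^{|C|}]/\kappa_0$.

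Let $\hat N(u)$ count the customers of the clusters born in $(0,u]$, and let $N(u)$ count the stationary arrivals in $[-u,0]$. Then
\[
\EE e^{\theta(vN(u)-u)}\le\EE e^{\theta(v\hat N(u)-u)}=e^{-\kappa_0u},\qquad \EE e^{\theta(v\bar K(u)+v\hat N(a(u))-a(u))}\le1 .
\]
The first inequality follows from the Poisson exponential formula and the bound $x^n-1\le n(x^{|C|}-1)/|C|$ for $n\le|C|$. The second follows from \eqref{eq:Kbar} and the choice of $c_0$. Hence the variables
\begin{gather*}
Y_1=\sup_u\{v\hat N(u)-u\},\qquad Y_2=\sup_u\{vN(u)-u\},\\
Y_3=\sup_u\{v\bar K(u)+v\hat N(a(u))-a(u)\}
\end{gather*}
are light-tailed. For $Y_1$ and $Y_2$, use a union bound over integer $u$. For $Y_3$, use independent increments and Doob's inequality.

Let $\Omega=\sup_{n\ge0}(\Sigma_n-vn)$. If distinct customers are listed by a rule that ignores job sizes, the first $n$ bring work at most $\Omega+vn$ for every $n$. Here $\Omega$ stands for a copy independent of all arrival times and family trees. For example, $\hat W\preceq\Omega+Y_1$.

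If $\gamma>0$, then $\Omega$ is light-tailed, as the maximum of a light-tailed random walk with negative drift. If $\gamma=0$, we claim that for every light-tailed $Y$,
\begin{equation}\label{eq:Omega}
\Omega+Y\preceq H(p').
\end{equation}
Let $0=e_0<e_1<\cdots$ be Poisson epochs of rate $p'/\EE V$. Then $H(p')$ has the law of
\[
\sup_n(\Sigma_n-e_n)\ge\Omega-\sup_n(e_n-vn).
\]
The last supremum is finite and independent of $\Omega$. So $\Omega\preceq H(p')+c$ for some constant $c$. Since $V$ is not light-tailed, $H(p')$ has decay rate $0$, and Lemma \ref{lem:geom} gives \eqref{eq:Omega}.

We record two more facts. First, comparing the numbers of summands shows that the sum of two independent copies of $H(p')$ is $\preceq H(p)$. Second, $\EE(S-y)^+\ge\EE|C|\cdot\EE(V-y)^+$ for $y\ge0$, so $V_e$ is stochastically smaller than $S_e$. By Lemma \ref{lem:batch}(c),
\begin{equation}\label{eq:Hk}
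p^k\PP(\hat\tau(H_k)>s)\lesssim k^3(p\beta/\rho)^kq(s).
\end{equation}
The right side is summable in $k$, so $\hat\tau(H(p))\preceq\hat X$.

\emph{Step 4: (a) in the remaining cases.} Since $a(s)=o(s)$ and $\Gamma_k\le k\EE V$, we may assume that $a(s)\le s$. We have $\Gamma_k(s)-\Gamma_{k-1}(s)=\EE V\cdot\PP(I(0,s)<\Sigma_{k-1}+V_e)$, which increases with $k$. Let
\[
U=\big(\tilde W(0)+J(s)+\hat R(a(s))\big)^+ .
\]
It is independent of the increments of $\hat R$ after $a(s)$. Applying \eqref{eq:up} for $u\in[a(s),s]$ gives
\begin{equation}\label{eq:GU}
\Gamma_k(s)\le k\,\EE V\cdot\PP\big(\hat\tau(\Sigma_{k-1}+V_e+U)>s-a(s)\big).
\end{equation}
List first the customers counted in $J(s)$ and $\hat A(a(s))$, and then those who arrived before $0$, backward in time. This shows that $U$ is stochastically smaller than $\Omega+Y_2+Y_3$, whose law does not depend on $s$. The sum $Y_2+Y_3$ is light-tailed by the Cauchy--Schwarz inequality.

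If $\gamma=0$, then $V_e+U\preceq H(p)$ by \eqref{eq:Omega}, and so $\hat\tau(V_e+U)\preceq\hat X$. By additivity of $\hat\tau$ and Lemma \ref{lem:batch}(b) and (c), the probability in \eqref{eq:GU} is $\lesssim z^kq(s-a(s))$.

If $\gamma>0$, choose $\theta'\in(0,\theta_*)$ so small that $\EE e^{\theta'(V_e+U)}$ is bounded in $s$. Then $\kappa(\theta')<0$ and $\PP(\hat\tau(y)>u)\le e^{\theta'y+\kappa(\theta')u}$. So the probability is $\lesssim z_*^ke^{-c_1s}$, with $c_1=-\kappa(\theta')/2$. In both cases the factor $k$ is absorbed, because $z>z_*$ is arbitrary.

\emph{Step 5: (b) when $\gamma=0$.} We make up for the missing old work by inserting extra time. Let $\hat A'$ be an independent copy of $\hat A$. The process $u\mapsto\check A(u)+\hat A'(a(u))$ has the law of $u\mapsto\hat A(u+a(u))$. Put
\[
U'=\sup_u\big\{\bar J(u)+\hat A'(a(u))-a(u)\big\}.
\]
This variable is independent of $A_0$, and it is stochastically smaller than $\Omega+Y_3$. By \eqref{eq:q} and \eqref{eq:down},
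\begin{align*}
q(s+a(s))&=\PP\big(\hat W+\check A(u)+\hat A'(a(u))>u+a(u)\text{ for all }u\le s\big)\\
&\le\PP\big(\tau(\hat W+U')>s\big).
\end{align*}
By \eqref{eq:Omega}, $\hat W+U'\preceq H(p)$. Hence
\[
q(s+a(s))\lesssim\sum_{k\ge0}p^k\,\PP(\tau(H_k)>s).
\]
By \eqref{eq:Hk} and $\tau\le\hat\tau$, the terms with $k>n$ contribute at most $\varepsilon q(s)$ once $n$ is large. Each of the other terms is $\lesssim q_0(s)$, because $H_n\preceq H(\rho_0)$.

\emph{Step 6: proof of (c).} Let $W^{\rm im}$ be the stationary workload of the queue that receives only the immigrants. Then $W^{\rm im}(u)$ has the law of $H(\rho_0)$ and is independent of the clusters born after $u$. Consider the event that this work and these clusters keep a server busy on $[u,t]$. It has probability $q_0(t-u)$, and it implies $\tilde W>0$ on $[u,t]$.

If $W^{\rm im}$ vanishes somewhere in $[0,u]$, then $W(u)\ge W^{\rm im}(u)$, so the event also implies $W>0$ on $[u,t]$. Otherwise it implies that the stationary batch queue is busy throughout $[0,t]$, which has probability $q(t)$.
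\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Let $b^{(n)}=b_1+\dots+b_n$ be a sum of independent birth times. On $\{b^{(i-1)}\le s/2\}$ we have $b^{(i)}\wedge s-b^{(i-1)}\wedge s\ge(b_i\wedge s)/2$. Therefore
\[
\EE[b^{(n)}\wedge s]\ge\tfrac n2\,\EE[b\wedge s]\,\PP(b^{(n)}\le s/2).
\]
Fix $n\ge4c_0$ and put $Y_s=(s-b^{(n)})^+$. For large $s$ it follows that $\EE Y_s\le s-a(s)$. Since $q$ is convex and decreasing, Jensen's inequality gives
\[
q(s-a(s))\le\EE q(Y_s),\qquad q(s)\le\EE q(Y_s+a(s))\le\EE q(Y_s+a(Y_s)).
\]
For bounded $s$ the right sides are bounded away from $0$. So for all $s\ge0$,
\[
q\big((s-a(s))^+\big)\lesssim\EE q(Y_s),\qquad q(s)\lesssim\EE q(Y_s+a(Y_s)).
\]
Now put $s=\sigma$, so that $Y_\sigma=(t-D-b^{(n)})^+$. The law of $D+b^{(n)}$ is that of $D$ conditioned to have at least $n$ summands, an event of probability $m^n$. Hence $\EE\phi(Y_\sigma)\le m^{-n}\EE\phi(\sigma)$ for every $\phi\ge0$. Both claims follow.
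\end{proof}

\subsection{Proof of Proposition \ref{prop:PK}}
Run the arrival process forward from the empty state. Let $Y(t)$ be the supremum in \eqref{eq:Wxi}, computed from the ages of the arrivals at time $t$, with the ages in $\xi$ held fixed. Then $Y(t)$ has the law of $W_t^\xi$, jointly with the event $F_t^\xi$.

At an arrival, $Y$ jumps by the job size. Between arrivals it is continuous. Indeed, it is the maximum, over subsets of the customers, of their total size minus their largest age, with the value $0$ for the empty subset.

The supremum is attained at $0$ or at the age of a customer. Exclude the finitely many times at which an arrival occurs, or at which the age of an arrival equals an age in $\xi$. At all other times, the value at $0$ or at an age in $\xi$ is locally constant, while the value at the age of an arrival has slope $-1$. Thus, apart from finitely many times, $Y$ has slope $0$ on $F_t^\xi$ and slope $-1$ off it.

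Let $\bar g(x)=\int_0^xg(y)\,dy$, and note that $\EE[\bar g(x+V)-\bar g(x)]=\EE V\cdot\EE g(x+V_e)$. Split $\bar g(Y(t))-\bar g(Y(0))$ into its drift and its jumps. Apply Mecke's formula and \eqref{eq:palm} to the jumps. This gives
\begin{equation}\label{eq:rate}
\frac{d}{dt}\EE\bar g(W_t^\xi)=-\EE\big[g(W_t^\xi);(F_t^\xi)^c\big]+\rho\,\EE\big[g(W_t^{\xi+C^\circ}+V_e);D\le t\big],
\end{equation}
first in integrated form. The right side is continuous in $t$, because $\PP(\eta_t\ne\eta_{t'})\le\lambda_0|t-t'|$ and $D$ has no atom in $(0,\infty)$. So \eqref{eq:rate} holds for every $t\ge0$. Its left side is nonnegative, since $W_t^\xi$ increases with $t$. This proves \eqref{eq:PK} for finite $t$.

For $t=\infty$, repeat the computation with stationary arrivals. As $\rho<1$, only finitely many customers can attain the supremum during a bounded time interval. If $g$ has bounded support, then $\EE\bar g(Y(t))$ is finite and constant, which gives equality in \eqref{eq:PK}. Monotone convergence extends this to all $g$.

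Finally, add the clusters to $\eta_t$ in order of increasing age. Mecke's formula gives
\[
\EE W_t^\xi-\EE W_0^\xi=\lambda_0\int_0^t\EE\big[W_s^{\xi+C(s)}-W_s^\xi\big]\,ds .
\]
The integrand is right-continuous, by dominated convergence with bound $S$. Comparing the right derivative with \eqref{eq:rate} for $g\equiv1$ gives \eqref{eq:flat}. \qed

\end{document}
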